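\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\So}{\mathring S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{Limits of pseudoholomorphic strips in symplectisations:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction, Notation, Results}

This paper gives a short proof of C.~Abbas's compactness theorem for pseudoholomorphic strips \cite[Theorem 1.2]{A3}, and corrects its statement. Two of the five assertions of that theorem are false without a further condition, which the original proof uses tacitly. We prove that this condition is necessary and sufficient for the full conclusion, we prove the remaining assertions without it, and we give examples in which it fails.

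Abbas introduced the strips in \cite{A1,A2,A3,A4} in order to find Reeb chords of Legendrian knots. His method is a relative version of filling by holomorphic discs \cite{BG,El,Ho}. Existence of chords was proved by other methods by Mohnke \cite{Mo} on the standard sphere, and by Hutchings and Taubes \cite{HT} on all closed contact three--manifolds.

Let $M$ be a closed three--manifold with contact form $\lambda$, contact structure $\xi=\ker\lambda$ and Reeb vector field $X_\lambda$. Let $\LL$ be a Legendrian knot with an oriented Seifert surface $\DD$. The characteristic foliation of $\DD$ is given by a vector field $Z$ whose zeros form the finite set $\Gamma=\{T\DD=\xi\}$. A $d\lambda$--compatible complex structure $J$ on $\xi$ extends to $\R\times M$ by $\tilde J\partial_a=X_\lambda$, where $a$ is the $\R$--coordinate. On $S=\R\times[0,1]$, with coordinate $\zeta=s+it$, the boundary value problem is
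\begin{equation}\label{bvp}
\left\{\begin{array}{l}
\tu=(a,u):S\to\R\times M,\qquad \partial_s\tu+\tilde J(\tu)\partial_t\tu=0,\\
\tu(s,0)\in\R\times\LL,\qquad \tu(s,1)\in\{0\}\times(\DD\setminus\Gamma),\\
0<E(\tu):=\sup_\phi\int_S\tu^*d(\phi\lambda)<\infty,
\end{array}\right.
\end{equation}
where $\phi:\R\to[0,1]$ runs over the smooth nondecreasing functions. We call $t=0$ and $t=1$ the lower and upper {\it edges}, and their images the lower and upper {\it curves}. The interior of $S$ is $\So$. The coordinate $\omega=\tanh(\pi\zeta/4)$ identifies $S$ with the closed upper half--disc $D^+$ minus the corners $\pm1$.

As in \cite{A3}, the data are in normal form near $\LL$. This means that on a tube $U$ with coordinates $(\theta,x,y)\in S^1\times\R^2$, $x^2+y^2$ small, we have
\[
\LL=\{x=y=0\},\qquad\lambda=dy+x\,d\theta,\qquad J\partial_x=\partial_\theta-x\partial_y,
\]
and $\DD$ consists of the points $(\theta,r\alpha(\theta),r\beta(\theta))$ with $r\ge0$. The zeros of $\beta$ are the points of $\Gamma\cap\LL$. The functions
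\[
z=\theta-ix,\qquad w=a-\tfrac12x^2+iy
\]
are holomorphic coordinates on $\R\times U$. Their complex conjugation $\sigma(a,\theta,x,y)=(a,\theta,-x,-y)$ fixes $\R\times\LL$. A solution with bounded gradient therefore extends a little beyond its lower edge by $\tu(\bar\zeta)=\sigma\tu(\zeta)$.

Let $e\in\Gamma\cap\LL$ be an elliptic point, placed at $\theta=0$. Near $e$ the surface $\DD$ is one half of $\{y=-\theta x/2\}$, and there are the {\it local solutions}
\begin{equation}\label{local}
z=\pm\tau\omega,\qquad w=\tfrac14\tau^2(\omega^2-1),
\end{equation}
with the sign depending on the half. We consider a smooth family $(\tu_\tau)_{0<\tau<\tau_0}$ of solutions of (\ref{bvp}) with $u_\tau(0,0)=e$, and we put $\tu_0\equiv(0,e)$. The hypotheses of \cite[Theorem 1.2]{A3} are:
\begin{itemize}
\item[(H1)] the $\tu_\tau$ are embedded and have pairwise disjoint images;
\item[(H2)] for each $\delta>0$ the upper curves with $\tau\ge\delta$ stay a positive distance away from $\Gamma$, uniformly in $\tau$;
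\item[(H3)] for small $\tau$ the $\tu_\tau$ are the local solutions;
\item[(H4)] $\sup_\tau\|\nabla\tu_\tau\|_{C^0(S)}<\infty$.
\end{itemize}
The further condition is that (H1) survives reflection:
\begin{itemize}
\item[(R)] for some $\ve>0$ the extensions of the $\tu_\tau$, $0<\tau<\tau_0$, to $\R\times(-\ve,1]$ are injective and have pairwise disjoint images.
\end{itemize}

\begin{theorem}\label{main}
Assume (H1)--(H4). Every sequence $\tau_k\nearrow\tau_0$ has a subsequence along which the strips converge in $C^\infty_{loc}$ to a solution $\tu_{\tau_0}$ of (\ref{bvp}) whose upper curve has positive distance from $\Gamma$. Consider the following assertions.
\begin{enumerate}
\item $\tu_\tau\to\tu_{\tau_0}$ as $\tau\nearrow\tau_0$, uniformly on $S$ with all derivatives.
\item $\tu_{\tau_0}$ is an embedding.
\item The Maslov index $\mu(\tu_{\tau_0})$ is zero.
\item Both decay rates of $\tu_{\tau_0}$ satisfy $|\lambda_\pm|=\pi/2$.
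\item $\tu_{\tau_0}(S)\cap\tu_\tau(S)=\emptyset$ for $0\le\tau<\tau_0$.
\end{enumerate}
Then:
\begin{itemize}
\item[(a)] Assertions 1 and 4 always hold. Assertion 3 holds whenever the index is defined, that is, whenever $\tu_{\tau_0}$ is immersed.
\item[(b)] Assertions 2 and 5 always hold away from the lower edge: on $\R\times(0,1]$ the map $\tu_{\tau_0}$ is an injective immersion, and its image misses $\tu_\tau(\R\times(0,1])$ for $\tau<\tau_0$.
\item[(c)] All five assertions hold if and only if (R) holds.
\end{itemize}
\end{theorem}

Here $\lambda_\pm=\lim_{s\to\pm\infty}s^{-1}\log\dist(\tu(s,t),\tu(\pm\infty))$ are the exponents in the asymptotic formula of \cite{A1}. The index $\mu$ is recalled at the end of section \ref{proof}. In \cite{A3} all five assertions are claimed under (H1)--(H4) alone. This is not possible:

\begin{theorem}\label{example}
There is a family satisfying (H1)--(H4) for which assertion 2 fails, and one for which assertion 5 fails.
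\end{theorem}

{\bf Remarks:}\\
The second step of \cite[Section 6]{A3} reflects the strips and then applies positivity of intersections at the lower edge as if it were interior. This is where (R) is needed. By part (c), Theorem \ref{main} yields Abbas's full conclusion for every family for which it is true. We do not claim that our examples are tight, and we make no statement about the application in \cite{A4}.

The only earlier proof we know of is the one in \cite{A3}. It uses the asymptotic analysis of \cite{A1}, the Fredholm theory of \cite{A2}, a second implicit function theorem, an index computation for limits with faster decay, and an intersection theorem for families. We use none of these. They are replaced by three observations.
\begin{itemize}
\item Near $\LL$ the mean value of $\re w$ across a strip is monotone in $s$, because $\DD$ lies on one side of its boundary. This traps the ends and prevents breaking.
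\item After reflection an end is an ordinary boundary point. The Hopf lemma at that point gives the decay rate $\pi/2$.
\item The boundary curves of any limit are the frontiers of the regions swept out by the earlier boundary curves. This makes the limit unique.
\end{itemize}
The general results that we quote are stated in the appendix.

Several ingredients are borrowed. The reflection, the coordinate $e^{-\pi\zeta/2}$ at an end, and Lemma \ref{max} appear in \cite{A2,A3}. Controlling boundary curves by the characteristic foliation, and embeddedness by positivity of intersections, is standard in disc filling \cite{BG,El,Ho}. The graph in Lemma \ref{returns} is a simple relative of the one used by Lazzarini \cite{La}. The discs in section \ref{reflection} come from Bishop's classical construction \cite{Bi}.

\section{The ends of a strip}

Fix $C,d>0$. Let $\MM$ be the set of maps satisfying the first two lines of (\ref{bvp}) with $|\nabla\tu|\le C$ and $\dist(u(s,1),\Gamma)\ge d$ for all $s$. We impose no energy condition, so $\MM$ may contain constants; these lie in $\{0\}\times\LL$. The set $\MM$ is invariant under translation in $s$. Since $|a|\le C$, it is compact in $C^\infty_{loc}$ by Theorem \ref{ell}. Hence the derivatives of each order are bounded on $S$, uniformly over $\MM$.

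With $\pi_\lambda$ the projection to $\xi$ along $X_\lambda$, the Cauchy--Riemann equation gives
\begin{equation}\label{cr}
a_s=\lambda(u_t),\qquad a_t=-\lambda(u_s),\qquad\Delta a=|\pi_\lambda u_s|^2 .
\end{equation}

\begin{lemma}\label{max}
If $\tu\in\MM$ is not constant, then $a<0$ for $t<1$. Its upper curve is transverse to $Z$ and misses $\LL$.
\end{lemma}
{\bf Proof:} The even extension of $a$ to $\R\times[-1,1]$ is smooth, bounded and subharmonic, and it vanishes on the boundary. So $a\le0$. If $a\equiv0$, then $\tu$ is constant by (\ref{cr}). Otherwise $a<0$ inside, and the Hopf lemma gives $-\lambda(u_s)=a_t>0$ at $t=1$. A curve in $\DD$ can meet $\partial\DD=\LL$ only tangentially, and $\lambda$ vanishes on $T\LL$. \qed

Put $m(s)=-\int_0^1a(s,t)\,dt\ge0$. By the lemma, $m$ has a zero only if $\tu$ is constant. Compactness and translation invariance therefore give, uniformly over $\MM$:
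\begin{itemize}
\item[($*$)] if $m(s)$ is small, the path $\tu(s,\cdot)$ is close to a point $(0,p)$ with $p\in\LL$ and $\dist(p,\Gamma)\ge d$.
\end{itemize}
We call a nonconstant $\tu\in\MM$ a {\it strip with ends} if $m(s)\to0$ as $s\to\pm\infty$.

\begin{proposition}\label{trap}
A strip with ends $\tu$ converges as $s\to\pm\infty$, uniformly in $t$, to points $(0,p_\pm)$ with $p_\pm\in\LL$ and $\beta(p_-)<0<\beta(p_+)$. If $\tu_k\in\MM$ converges to $\tu$ in $C^\infty_{loc}$, then it converges uniformly on $S$ with all derivatives.
\end{proposition}
{\bf Proof:} By ($*$) there are $\delta_0,Q>0$ such that, for any element of $\MM$, the inequality $m(s)\le\delta_0$ implies that $u(s,\cdot)$ lies in $U$ and that $\beta\neq0$ and $|\alpha|\le Q|\beta|$ at $\theta(s,1)$. On an interval where $m\le\delta_0$, lift $\theta$ to $\R$ and put
\[
P(s)=-\int_0^1\re w\,dt\ \ge\ m(s),\qquad\Theta(s)=\int_0^1\theta\,dt .
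\]
Since $z$ and $w$ are holomorphic, and real on the lower edge,
\[
P'(s)=-y(s,1),\qquad\Theta'(s)=-x(s,1).
\]
For a nonconstant element, Lemma \ref{max} gives $(x,y)(s,1)=r(\alpha,\beta)$ with $r>0$. Thus
\begin{equation}\label{mono}
P'\neq0,\qquad|\Theta'|\le Q|P'| .
\end{equation}

For $\tu$ itself, $P$ is positive and tends to $0$ as $s\to\infty$. So $P'<0$ and $y(s,1)>0$ for large $s$. By (\ref{mono}), $\Theta$ converges. Now ($*$) gives the limit $p_+$, and $\beta(p_+)>0$.

Given $\delta<\delta_0$, choose a large $s_0$ with $P(s_0)<\delta$ and $P'(s_0)<0$. The same inequalities hold for $\tu_k$ when $k$ is large. For $s\ge s_0$ the function $P_k$ decreases as long as $m_k\le\delta_0$, so that $m_k\le P_k<\delta$. Hence this remains true for all $s\ge s_0$, and $|\Theta_k(s)-\Theta_k(s_0)|\le Q\delta$. By ($*$), the entire tail $\tu_k([s_0,\infty)\times[0,1])$ lies in any prescribed neighbourhood of $(0,p_+)$, provided $\delta$ is small and $s_0$ and $k$ are large.

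At the negative end the argument is the same, with $P'>0$ and $y(s,1)<0$. So $\tu_k\to\tu$ uniformly. The derivatives converge uniformly by interpolation with the bounds on higher derivatives. \qed

\begin{proposition}\label{corner}
A strip with ends extends smoothly to $D^+$ and has finite energy. At its two ends, with $\nu=e^{\mp\pi\zeta/2}$,
\begin{equation}\label{asym}
w=-\kappa_\pm\nu+O(|\nu|^2),\qquad z=z(p_\pm)+O(|\nu|),\qquad\kappa_\pm>0 .
\end{equation}
In particular $|\lambda_\pm|=\pi/2$. Near $\omega=\pm1$ the function $w$ is injective on the reflected strip, and $\pm y>0$ for $t>0$.
\end{proposition}
{\bf Proof:} The positive end lies in $\R\times U$, so it reflects to $[s_0,\infty)\times[-1,1]$. Both edges of this half--strip map into the totally real surface $\{a=0,\ \beta x=\alpha y\}$ near $(0,p_+)$. In the coordinate $\nu$ we obtain a holomorphic map on a half--disc in $\{\re\nu\ge0\}$, continuous at $\nu=0$. By Theorem \ref{reg} it is smooth there. Note that $\omega=(1-\nu)/(1+\nu)$.

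The function $a$ is subharmonic, negative inside the half--disc and zero at $\nu=0$. By the Hopf lemma its inward derivative at $0$ is negative. As $x=0$ at this point and $w$ is real for real $\nu$, this says $dw/d\nu(0)<0$. This proves (\ref{asym}). The last statements follow because $w$ is $C^1$--close to $-\kappa_+\nu$ on a small half--disc and is real on its real axis. The negative end is treated in the same way.

Finally, Stokes' theorem on $D^+$ gives $E(\tu)=\int_\R|\lambda(u_s(s,1))|\,ds<\infty$. \qed

\section{Intersection properties}

In this section $\tu$ and $\tv$ are strips with ends, extended a little by reflection.

\begin{lemma}\label{returns}
Only finitely many points of $\So$ are mapped by $u$ into $\LL$.
\end{lemma}
{\bf Proof:} The compact set $u^{-1}(\LL)\subset D^+$ misses the upper edge. Near the corners it is just the diameter, by Proposition \ref{corner}. Elsewhere it is locally the common zero set of the harmonic functions $x$ and $y$. These do not both vanish identically, since $\tu$ is not constant. So near each of its points the set is either that point alone or a finite union of analytic arcs passing through it.

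Apart from finitely many isolated points, $u^{-1}(\LL)$ is therefore a finite graph which contains the diameter and has no free end in $\So$. If this graph enters $\So$, it contains a simple closed curve, which bounds a domain $G\subset D^+$. Since $\lambda$ vanishes on $T\LL$,
\[
0=\int_{\partial G}\tu^*(e^a\lambda)=\int_Ge^a\left(|\nabla a|^2+|\pi_\lambda u_s|^2\right)ds\,dt .
\]
Then $\tu$ is constant, a contradiction. \qed

A {\it coincidence} of $\tu$ and $\tv$ is a pair $(\zeta,\zeta')$ with $\tu(\zeta)=\tv(\zeta')$. When $\tu=\tv$ we also require $\zeta\ne\zeta'$. Put $S'=\R\times[0,1)$. An {\it overlap} is a point of $S'\times S'$ at which coincidences of the extended maps accumulate.

\begin{lemma}\label{overlap}
If $\tu$ and $\tv$ have an overlap, then $\tu\neq\tv$, and the lower curve of $\tu$ is contained in that of $\tv$. If they have an overlap in $\So\times\So$, then every point of $\So$ is the first entry of such an overlap.
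\end{lemma}
{\bf Proof:} Near an overlap $(\zeta,\zeta')$, Theorem \ref{pos}(i) gives $\tu=c\circ f_1$ and $\tv=c\circ f_2$ with $c$ injective and $f_1,f_2$ open and finite--to--one. If $\tu=\tv$ and $\zeta=\zeta'$, then $f_1=f_2$ is branched. In all cases, each point near $\zeta$ has a partner near $\zeta'$ such that coincidences again accumulate at the pair, and conversely.

By Lemma \ref{returns}, $\zeta$ and $\zeta'$ are therefore both interior or both on the lower edge, and in the second case nearby real points have real partners. So the set $O$ of first entries of overlaps meets both $\So$ and the lower edge in relatively open sets. It is also closed in $S'$. Indeed, $a$ is negative on $S'$ and zero on the rest of $D^+$, so the partners of a sequence converging in $S'$ stay in a compact subset of $S'$. Hence $O$ contains $\So$ if it meets $\So$, and it contains the lower edge if it is nonempty.

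It remains to exclude $\tu=\tv$. In that case a real point far out in the positive end would have its partner in the same end, because $p_-\ne p_+$. But the extended map is injective there, by Proposition \ref{corner}. \qed

\section{Proof of theorem \ref{main}}\label{proof}

We prove everything here except the necessity of (R), which is left to section \ref{reflection}.

For each $\delta>0$ the strips with $\tau\ge\delta$ lie in one compact set $\MM$. This gives the convergent subsequences. Each $\tu_\tau$ is a strip with ends, because every limit of its translates by $|s_k|\to\infty$ has zero energy and so is constant. By Proposition \ref{trap} and (H3), the family is continuous on $[0,\tau_0)\times D^+$.

Let $\tu=\lim\tu_{\tau_k}$ be any $C^\infty_{loc}$--limit with $\tau_k\nearrow\tau_0$. It is not constant, since $u(0,0)=e$ while $u(0,1)\notin\Gamma$.

\medskip
\underline{\bf First step: The boundary curves and the ends of $\tu$}

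Put $F_0=(-\infty,0)\times\LL$ and $F_1=\{0\}\times(\DD\setminus\LL)$. For $j=0,1$ the map
\[
c_j:(0,\tau_0)\times\R\to F_j,\qquad c_j(\tau,s)=\tu_\tau(s,j),
\]
is continuous and injective. By invariance of domain it is a homeomorphism onto an open set. Let $\Delta_j(\tau)=c_j((0,\tau)\times\R)$. As $\tau\to0$ or $s\to\pm\infty$, the map $c_j$ tends to $\{0\}\times\LL$. So for $\tau<\tau_0$ the frontier of $\Delta_j(\tau)$ in $F_j$ is the curve $c_j(\tau,\cdot)$, and $\Delta_j(\tau)$ lies on one side of it.

The vector field $Z$ is transverse to the connected curve $c_1(\tau,\cdot)$. It therefore points everywhere into $\Delta_1(\tau)$ or everywhere out of it, and each orbit of $Z$ meets this curve at most once. Transverse crossings persist under perturbation. Hence each orbit contains $u(s,1)$ for at most one $s$. In particular, the upper curve of $\tu$ is injective.

It also follows that $\tu$ is a strip with ends. Otherwise some translates $\tu(\cdot+s_n)$ with $|s_n|\to\infty$ converge to a nonconstant $\tv\in\MM$. The upper curve of $\tv$ crosses an orbit of $Z$ transversally, so the upper curve of $\tu$ meets that orbit infinitely often, which is impossible.

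By Propositions \ref{trap} and \ref{corner}, $\tu$ has finite energy, assertion 4 holds, and $\tu_{\tau_k}\to\tu$ uniformly with all derivatives. We claim that
\begin{equation}\label{frontier}
\tu(\R\times\{j\})\ \mbox{ is the frontier of }\Delta_j(\tau_0)\mbox{ in }F_j .
\end{equation}
This curve lies in the closure of $\Delta_j(\tau_0)$. It misses each of the open sets $\Delta_j(\tau)$, $\tau<\tau_0$, because the curves $c_j(\tau_k,\cdot)$ eventually do. So it lies in the frontier. Conversely, a connected neighbourhood of a frontier point meets both $\Delta_j(\tau_k)$ and its complement for large $k$, and so it meets $c_j(\tau_k,\cdot)$. Uniform convergence puts the point on the limit curve.

\medskip
\underline{\bf Second step: Embedding and disjointness}

Let $0<\tau<\tau_0$. By (\ref{frontier}), the lower curves of $\tu$ and $\tu_\tau$ are disjoint, and so are their upper curves. Lemma \ref{overlap} shows that $\tu$ has no overlap with $\tu_\tau$ or with itself. Thus $\tu$ is locally injective on $S'$, and all coincidences in $S'\times S'$ are isolated.

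Now apply Theorem \ref{pos}(ii) and (iii) at interior points. A double point or a critical point of $\tu$ would prevent $\tu_{\tau_k}$ from being embedded for large $k$. An intersection of $\tu$ with $\tu_\tau$ would give an intersection of $\tu_{\tau_k}$ with $\tu_\tau$. Both contradict (H1). On the upper edge $\tu$ is immersed and injective, and the upper edge is exactly the set $\{a=0\}$ for each strip. This proves (b).

If (R) holds, the same argument applies to the extended strips at all points of $S'$. Then $\tu$ is an injective immersion of $S$ which is disjoint from the $\tu_\tau$. By Lemma \ref{max}, $\tu(S)$ misses $\{0\}\times\LL$, which contains $\tu_0$ and the images of the two corners of $D^+$. Since $D^+$ is compact, $\tu$ is an embedding. So assertions 2 and 5 hold.

\medskip
\underline{\bf Third step: Uniqueness of the limit}

We do not assume (R). Let $\tv\ne\tu$ be another limit. By (\ref{frontier}) it has the same lower curve as $\tu$. It therefore has the same end point $p_+$, since the sign of $\beta$ tells $p_+$ from $p_-$.

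By Proposition \ref{corner}, near $(0,p_+)$ each reflected strip is the graph of a holomorphic function $z=z(w)$. The two functions agree on an interval of the negative real axis, hence near it. The side $\im w>0$ consists of interior points of both strips. So $\tu$ and $\tv$ have an overlap in $\So\times\So$.

Both maps are injective immersions on $\So$. Applying Lemma \ref{overlap} in both directions, we find that $\tv^{-1}\circ\tu$ is a holomorphic automorphism of $\So$. Its extension to $D^+$ preserves the closed arc $\{a=0\}$, so it is a translation. Thus $\tv=\tu(\cdot+c)$ for some $c\in\R$ with $u(c,0)=e$.

Such numbers $c$ form a discrete set, because $\theta(s,0)$ is real analytic and not constant. So there are at most countably many limits. But the limit set of a continuous path in the compact metrizable space $\MM$ is connected. Hence it is a single point $\tu_{\tau_0}$, and assertion 1 follows.

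\medskip
\underline{\bf Fourth step: The Maslov index}

Suppose that $\tu=\tu_{\tau_0}$ is immersed. By Proposition \ref{corner} it is an immersion of all of $D^+$, with a complex normal line bundle. The tangent planes of $\R\times\LL$ along the diameter, and those of $\{0\}\times\DD$ along the arc, project to real lines in this bundle. At the corners both lines are the image of $T\LL$, so together they form a loop.

An admissible normal vector in the sense of \cite[Definition 5.1]{A3} trivializes the normal bundle so that the first family of lines is constant, and $\mu(\tu)$ counts the half--turns of the second. So, up to sign, $\mu(\tu)$ is the Maslov index of this loop.

Identify $\Lambda^2_\C T(\R\times M)$ with $\xi$ by $\partial_a\wedge v\mapsto v$. Then $n\mapsto\partial_\omega\tu\wedge n$ identifies the normal bundle with $u^*\xi$. Along the diameter our line becomes $T\LL$. Along the arc, $i\omega\,\partial_\omega\tu$ is tangent to $\DD$. The plane $T\DD$ is spanned by $Z$ and a vector in $X_\lambda+\xi$, and $X_\lambda=i\partial_a$. So $\Lambda^2T\DD$ corresponds to $\R\,iZ$, and our line becomes $\R\,\bar\omega Z$.

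This loop in $u^*\xi$ depends only on the continuous map $u:D^+\to M$, and it is defined for every $u_\tau$ with $0<\tau\le\tau_0$. By assertion 1 its index is independent of $\tau$. For the local solutions (\ref{local}), trivialize $\xi$ by $dz$. There $Z$ is radial in the $z$--plane, so the loop is constantly $\R$. Hence $\mu(\tu)=0$. This proves (a) and the sufficiency of (R). \qed

\section{The reflection condition}\label{reflection}

{\bf Proof that (R) is necessary:}\\
Assume assertions 2 and 5. Then $(\tau,\zeta)\mapsto\tu_\tau(\zeta)$ is injective on $(0,\tau_0]\times S$, and so is its mirror image. If (R) fails, there are therefore sequences with
\[
\tu_{\tau_k}(\zeta_k)=\sigma\,\tu_{\tau'_k}(\zeta'_k),\qquad t_k>0,\quad 0<t'_k\to0 .
\]
After passing to a subsequence, $(\tau_k,\zeta_k)$ and $(\tau_k',\zeta_k')$ converge in $[0,\tau_0]\times D^+$ to points $(\tau,\omega)$ and $(\tau',\omega')$ with a common image $q\in\R\times\LL$. We show that $x$ or $y$ has the same strict sign at $\tu_{\tau_k}(\zeta_k)$ and at $\tu_{\tau'_k}(\zeta'_k)$ for large $k$. This is a contradiction, because $\sigma$ reverses both signs.

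If $q=(0,e)$, then $\tau=\tau'=0$, and $x$ has one sign on all local solutions for $t>0$.

If $q\notin\{0\}\times\LL$, then $(\tau,\omega)=(\tau',\omega')$ is an immersed point of the lower edge. So $x_t$ or $y_t$ is nonzero there. Both $x$ and $y$ vanish on the lower edge, and the claim follows from $C^1$--convergence.

In the remaining case $\omega$ and $\omega'$ are the same corner, as the sign of $\beta$ at $q$ shows. Suppose it is $+1$, and take $s_0$ large. By Proposition \ref{corner} and $C^1$--convergence, all strips near $\tu_\tau$ or $\tu_{\tau'}$ have $y(s_0,t)>0$ for $t>0$. By Proposition \ref{trap}, their tails $s\ge s_0$ lie near $q$, so $y>0$ on the upper edge there. As $y$ is bounded and harmonic and vanishes on the lower edge, $y>0$ on $[s_0,\infty)\times(0,1]$. The other corner is treated in the same way. \qed

\medskip
{\bf Proof of theorem \ref{example}:}\\
We first bend the local solutions so that their projections to $M$ leave $\DD$. We then glue a piece of $\LL$ to an interior point of the last of them.

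\medskip
\underline{\bf First step: Bending the local solutions}

Start with any data $(M_0,\lambda,J,\LL,\DD_0)$ in normal form having an elliptic point $e\in\LL$ with the sign $+$ in (\ref{local}). The standard unknot in $S^3$ with a spanning disc will do, after the normalization of \cite{A1}. Near $e$ we use the coordinates $(z,\eta)$ on $M_0$, where $\eta=y+\theta x/2$. Then
\[
\lambda=d\eta+\tfrac12\im(\bar z\,dz),\qquad\DD_0=\{\eta=0,\ \im z\ge0\},
\]
and $h=w-z^2/4=a-|z|^2/4+i\eta$ is holomorphic. The local solutions are $(z,h)=(\tau\omega,-\tau^2/4)$.

Fix a small $\tau_1>0$ and a nonzero smooth function $\chi\ge0$ with compact support in $(0,\tau_1)$. Let $g$ be holomorphic on the unit disc, smooth up to the boundary and real on the real axis. Choose it so that, on the upper half--circle, $\im g$ is a nonzero function $\ge0$ supported in $\pi/6\le\arg\omega\le\pi/3$. Then $\im g>0$ inside $D^+$. For small $\delta>0$ and $0<\tau\le\tau_1$ define $\tu_\tau=(z_\tau,h_\tau)$ by
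\[
h_\tau=-\tfrac14\tau^2+\delta\chi(\tau)g,\qquad z_\tau=\omega\,e^{G_\tau}.
\]
Here $G_\tau$ is holomorphic, real at $0$, and has real part $\frac12\log(-4\re h_\tau)$ on the unit circle. Then $a=0$ on the circle, the diameter maps into $\R\times\LL$, and $u_\tau(0)=e$.

This family differs from the local one by $O(\delta)$ in every $C^k$--norm, and only for $\tau\in\operatorname{supp}\chi$. For small $\delta$ its members are therefore embedded and pairwise disjoint. Their upper curves sweep out the graph $\eta=H(z)$ of a $C^1$--small function $H\ge0$ with compact support in the open first quadrant. Let $\DD$ be $\DD_0$ with this graph substituted. It has no new singular points, and it equals $\DD_0$ near $\LL$.

Each $u_\tau(D^+)$ is the graph of the harmonic function
\[
H_\tau=\delta\chi(\tau)\,(\im g)\circ z_\tau^{-1}\ \ge0
\]
over a domain in $\{\im z\ge0\}$. We have $|\nabla H_\tau|\le C_1\delta$, with constants now independent of $\delta$. The imaginary axis meets the domain in a segment, and $H_\tau$ vanishes at both ends of this segment.

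Let $\eta_0\ge c_1\delta>0$ be the maximum of all the $H_\tau$ on the imaginary axis. Let $\tau_0$ be the least parameter for which it is attained, say at $z=i\rho$. Since $\eta_0\le C_1\delta\rho$, we have $\rho\ge c_1/C_1$. Put
\[
p'=(i\rho,\eta_0)=u_{\tau_0}(\omega_0),\qquad K=\DD\cup\bigcup_{0\le\tau\le\tau_0}u_\tau(D^+).
\]
The set $K$ is compact and $\omega_0$ is an interior point. The point $p'$ lies neither on $\DD$ nor on any $u_\tau(D^+)$ with $\tau<\tau_0$. So near $p'$ the set $K$ consists of graphs with $\tau$ close to $\tau_0$, and there
\begin{equation}\label{below}
\eta\le\eta_0+C_1\delta\,|\re z|\quad\mbox{on }K .
\end{equation}
Moreover, $p'$ is the only nearby point of $K$ with $\re z=0$ and $\eta=\eta_0$, because $H_{\tau_0}$ is analytic and not constant on its segment.

\medskip
\underline{\bf Second step: Gluing}

Let $A=a_{\tau_0}(\omega_0)<0$. For small $\delta$ we have $A-a_{\tau_0}(0)=\rho^2/4+O(\delta)>0$. Let $\tau_*$ be equal to $\tau_0$ or slightly smaller. Since $a_{\tau_*}(0)<A<0=a_{\tau_*}(1)$, there is $\omega_1\in(0,1)$ with $a_{\tau_*}(\omega_1)=A$. Put $p=u_{\tau_*}(\omega_1)=(\theta_0,0)\in\LL$, so that $\theta_0>0$. The map
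\[
\Psi(z,\eta)=\left(-i(z-\theta_0-\rho),\ \eta_0+\eta+\tfrac12(\theta_0+\rho)\im z\right)
\]
preserves $\lambda$ and $J$, and it sends $p$ to $p'$.

On a small closed ball $B$ about $p$, the set $K$ satisfies $\im z\ge0$ and $\eta\ge0$. Hence $\Psi(K\cap B)$ satisfies
\[
\re z\ge0,\qquad\eta\ge\eta_0+\tfrac12\rho\re z .
\]
Take $\delta$ so small that $C_1\delta<\rho/2$. Comparison with (\ref{below}) gives $\Psi(K\cap B)\cap K=\{p'\}$.

By compactness, $K$ has an open neighbourhood $V$ such that $V\cap B\cap\Psi^{-1}(V)$ is relatively compact in the interior of $B$. Identify each point of this set with its image under $\Psi$. The graph of this identification is closed in $V\times V$, so the quotient $V'$ is a Hausdorff manifold, and it inherits $\lambda$ and $J$. The only points of $K$ that are identified are $p$ and $p'$. In particular a neighbourhood of $\DD$ embeds in $V'$, and the normal form is unchanged.

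Choose a compact three--dimensional submanifold of $V'$ containing the image of $K$ in its interior, and let $M$ be its double. The closed oriented manifold $M$ is parallelizable and folds onto this submanifold, so the cooriented plane field $\xi$ extends over $M$. By Theorem \ref{bem} there is a contact structure on $M$ which agrees with $\xi$ near the image of $K$. Extend $\lambda$ and $J$ accordingly.

The maps $u_\tau$ with $\tau<\tau_0$ avoid $p'$, so these strips remain embedded and pairwise disjoint in $\R\times M$. They satisfy (H2)--(H4) by construction, and they converge to $\tu_{\tau_0}$. But now
\[
\tu_{\tau_0}(\omega_0)=\tu_{\tau_*}(\omega_1).
\]
For $\tau_*=\tau_0$ assertion 2 fails, and for $\tau_*<\tau_0$ assertion 5 fails. \qed

\appendix
\section{Standard results}

Besides the maximum principle, the Hopf lemma and invariance of domain, we use the following. All structures are smooth. We also use that a pseudoholomorphic map on a connected domain is constant if it is constant on an open set \cite[Chapter 2]{MS}.

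\begin{theorem}[\mbox{\cite[Appendix B]{MS}}]\label{ell}
Consider a sequence of $J$--holomorphic maps on a fixed Riemann surface with boundary. Suppose that they take values in a compact set, that their gradients are uniformly bounded, and that each boundary component is mapped into a fixed compact subset of a totally real submanifold of half dimension. Then a subsequence converges in $C^\infty_{loc}$, up to the boundary.
\end{theorem}
To apply this to $\{0\}\times(\DD\setminus\Gamma)$, one first enlarges $\DD$ slightly across $\LL$.

\begin{theorem}[\mbox{Chirka \cite{Ch}; see \cite[Theorem 2]{IS}}]\label{reg}
Let a bounded holomorphic map from an open half--disc to $\C^2$ be continuous up to the open diameter, and let it map the diameter into a smooth totally real surface. Then it is smooth up to the open diameter.
\end{theorem}

\begin{theorem}[\mbox{McDuff \cite{McD}, Micallef--White \cite{MW}; see \cite[Appendix E]{MS}}]\label{pos}
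Let $v_1,v_2$ be nonconstant $J$--holomorphic discs in an almost complex four--manifold with $v_1(0)=v_2(0)$.
\begin{itemize}
\item[(i)] Either $(0,0)$ is an isolated solution of $v_1(\zeta)=v_2(\zeta')$, or $v_j=c\circ f_j$ near $0$, where $c$ is an injective $J$--holomorphic disc and $f_1,f_2$ are nonconstant holomorphic germs vanishing at $0$.
\item[(ii)] In the first case the local intersection number is positive. So any two discs sufficiently close to $v_1$ and $v_2$ intersect at parameters near $(0,0)$.
\item[(iii)] If $v_1$ is injective and $dv_1(0)=0$, its local self--intersection number is positive. So $v_1$ is not a $C^\infty_{loc}$--limit of embedded $J$--holomorphic discs.
\end{itemize}
\end{theorem}

The last result is needed only for the examples.

\begin{theorem}[\mbox{\cite[Theorem 1.1]{BEM}}]\label{bem}
Suppose that a cooriented plane field on an oriented three--manifold is a positive contact structure near a closed set. Then it is homotopic to a contact structure, relative to a neighbourhood of that set.
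\end{theorem}

\end{document}
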